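\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=16cm,totalheight=23cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cT}{\mathcal T}
\newcommand{\cML}{\mathcal{ML}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Convexity of length and fixed points of earthquakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonsante and Schlenker proved that the composition of the left earthquakes along two
measured laminations filling a closed surface has a fixed point in Teichm\"uller space.
We give a short proof. In Fenchel--Nielsen coordinates an earthquake is the flow of a
convex Hamiltonian, and one integration along this flow yields an inequality to which
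Brouwer's theorem applies. No anti-de Sitter geometry is used, and the argument extends
to any number of earthquakes.
\end{abstract}

\maketitle

\section{Introduction, main results}

\subsection{Earthquakes.}

Let $S$ be a closed oriented surface of genus $g\geq 2$, with Teichm\"uller space $\cT$
and space of measured laminations $\cML$. Each $\lambda\in\cML$ determines a length
function $l_\lambda:\cT\to\R$ and a left earthquake $E_l^\lambda:\cT\to\cT$, whose inverse
is the right earthquake $E_r^\lambda$. As in \cite{Ker92,Bon05}, a finite family of measured
laminations \emph{fills} $S$ if every non-zero $\nu\in\cML$ has positive intersection number
with some member of the family.

Our purpose is to give a simple proof of the following result.

\begin{theorem}[Bonsante, Schlenker \cite{BS}]\label{tm:main}
If $\lambda,\mu\in\cML$ fill $S$, then $E_l^\lambda\circ E_l^\mu$ fixes a point of $\cT$.
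\end{theorem}

\begin{remark}
In the arXiv version of \cite{BS} the filling condition is tested on closed curves only.
This makes a difference in just one case, which has to be excluded. Suppose that every
essential closed curve crosses $\lambda$ or $\mu$, while some $\nu\neq 0$ crosses neither.
A minimal component of $\nu$ cannot be a closed curve, nor can it span a proper subsurface,
since the boundary of that subsurface would cross neither $\lambda$ nor $\mu$. So it spans
$S$, and its support contains those of $\lambda$ and $\mu$. Then
$E_l^\lambda\circ E_l^\mu=E_l^{\lambda+\mu}$, which has no fixed point by the uniqueness
part of Thurston's Earthquake Theorem \cite{Ker83}.
\end{remark}

The method also gives a more general statement, which we have not seen in the literature.

\begin{theorem}\label{tm:many}
If $\lambda_1,\dots,\lambda_N\in\cML$ fill $S$, then
$E_l^{\lambda_N}\circ\dots\circ E_l^{\lambda_1}$ fixes a point of $\cT$.
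\end{theorem}

\subsection{Globally hyperbolic AdS manifolds.}

Mess \cite{Mess} attached to each pair $(\rho_l,\rho_r)\in\cT\times\cT$ a globally
hyperbolic maximal anti-de Sitter (AdS) structure on $S\times\R$. He showed that the upper
and lower bending laminations of its convex core are the unique $\lambda_+,\lambda_-$ with
$\rho_l=E_l^{2\lambda_+}(\rho_r)=E_r^{2\lambda_-}(\rho_r)$. Taking for $\rho_r$ a fixed point
of $E_l^{2\lambda_-}\circ E_l^{2\lambda_+}$ turns Theorem \ref{tm:main} into its
three-dimensional form.

\begin{theorem}[Bonsante, Schlenker \cite{BS}]
Every filling pair $(\lambda_+,\lambda_-)$ is the pair of bending laminations of the convex
core of a globally hyperbolic maximal AdS structure on $S\times\R$.
\end{theorem}

The proof in \cite{BS} computes the degree of the map
$(\rho_l,\rho_r)\mapsto(\lambda_+,\lambda_-)$. Properness of this map comes from a lower
bound on the area of time-like annuli in the convex core, which rests on comparison lemmas
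for bent surfaces in AdS space and on a recurrence estimate for simple geodesics. The degree
is then found by a blow-up analysis at the Fuchsian locus, modelled on work of Bonahon
\cite{Bon05} and Series.

Merlin and Schlenker \cite{MS} obtained an analogue in universal Teichm\"uller space, again
through AdS geometry. Recently Prosanov, Schlenker and Smith \cite{PSS} proved that the fixed
point in Theorem \ref{tm:main} is unique, as Mess had conjectured; for existence they refer
to \cite{BS}. We do not discuss uniqueness here, nor the version with cone singularities
stated in \cite{BS}.

\subsection{Outline of the proof.}

Fenchel--Nielsen coordinates identify $\cT$ with an open convex subset of a vector space with
a constant symplectic form $\omega$. By Wolpert's formulas, the twist flow along a curve is
the Hamiltonian flow of its length. In Section \ref{sc:convex} we check that length is
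convex in these coordinates. In Section \ref{sc:estimate} we integrate the tangent line
inequality for this convex function along the flow. The outcome is that, for some $o\in\cT$
and some constant $C$,
\begin{equation}\label{eq:key}
\omega\big(x-o,\;E_l^\mu(x)-E_r^\lambda(x)\big)\;\geq\; l_\lambda(x)+l_\mu(x)-C
\qquad\text{for all }x\in\cT.
\end{equation}
When $\lambda$ and $\mu$ fill, the right-hand side is positive outside a compact set, and
Brouwer's theorem gives a point where $E_l^\mu(x)=E_r^\lambda(x)$. Thus one inequality
replaces both halves of the degree argument.

Several ideas are borrowed. Bestvina, Bromberg, Fujiwara and Souto \cite{BBFS} discovered
that length is convex in suitable Fenchel--Nielsen coordinates, with twists defined by
shearing; see also \cite{The}. We need this for the classical twists appearing in Wolpert's
formula, so we include a direct proof. It combines Kingman's argument on matrices with
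log-convex entries \cite{Kin} with an expansion of the holonomy into non-negative matrices,
of the kind used in \cite{AM,LG}. The principle that a convex, coercive Hamiltonian of slow
growth has periodic orbits is classical \cite{CE,MW} and guided our approach, although we use
no result from that theory. Brouwer's theorem is applied in the manner of Hartman and
Stampacchia \cite{HS}. What we believe to be new is Proposition \ref{pr:main} and its
use for this problem.

\section{Preliminaries}

This section lists the classical facts about $\cT$ that we use.

\subsection{Earthquakes and lengths.}\label{ss:basic}

Weighted simple closed curves are dense in $\cML$. The length $l_\lambda(x)$, the earthquake
$E_l^\lambda(x)$ and its inverse are continuous in $(\lambda,x)$, and the intersection number
$i$ is continuous on $\cML\times\cML$; see \cite{Ker83,Ker85,Bon88}. Kerckhoff's cosine
formula \cite{Ker83} gives
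\begin{equation}\label{eq:lip}
\big|l_\nu(E_l^\lambda(x))-l_\nu(x)\big|\leq i(\lambda,\nu)
\end{equation}
when $\nu$ is a simple closed curve, and hence for all $\nu\in\cML$. In particular
$E_l^\lambda$ preserves $l_\lambda$.

If $\lambda_1,\dots,\lambda_N$ fill $S$, then $l_{\lambda_1}+\dots+l_{\lambda_N}$ is proper
\cite{Ker92}. Indeed, by Thurston's compactification in the form given in \cite{Bon88},
a sequence leaving every compact set of $\cT$ has a subsequence $(x_k)$ for which there are
$\epsilon_k\to0^+$ and $\nu\in\cML\setminus\{0\}$ with
$\epsilon_k\,l_\lambda(x_k)\to i(\lambda,\nu)$ for all $\lambda\in\cML$.

\subsection{Fenchel--Nielsen coordinates.}

Fix a pants decomposition $c_1,\dots,c_n$ of $S$, where $n=3g-3$. In a hyperbolic pair of
pants, the \emph{seam} between two distinct boundary components is their simple common
perpendicular. Each boundary component carries the feet of two seams, which divide it into
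halves. Let $\ell_j$ be the length of $c_j$. Let $\tau_j\in\R$ be the usual twist: the signed
distance along $c_j$ from a chosen foot on one side to a chosen foot on the other, increasing
at unit speed under the left twist along $c_j$ (see \cite{Bus}). We use these coordinates to
identify
\[
\cT=\{(\ell,\tau)\in\R_{>0}^n\times\R^n\}\subset\R^{2n}.
\]
Differences of points of $\cT$, and convexity, always refer to this identification. Set
\[
\omega\big((\ell,\tau),(\ell',\tau')\big)=\ell\cdot\tau'-\tau\cdot\ell'.
\]

\begin{theorem}[Wolpert \cite{Wol83,Wol85}]\label{tm:wolpert}
Let $\lambda$ be a weighted simple closed curve. Then $l_\lambda$ is smooth, and every path
$x(t)=E_l^{t\lambda}(x)$ satisfies $\dot\ell_j=-\partial l_\lambda/\partial\tau_j$ and
$\dot\tau_j=\partial l_\lambda/\partial\ell_j$. Equivalently,
$d_{x(t)}l_\lambda(v)=\omega(v,\dot x(t))$ for all $v\in\R^{2n}$.
\end{theorem}

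This is the duality between twist and length, together with the expression
$\sum d\ell_j\wedge d\tau_j$ for the Weil--Petersson form. The case $\lambda=c_j$ fixes the
sign and the normalization.

\section{Convexity of length functions}\label{sc:convex}

\begin{prop}[compare \cite{BBFS}]\label{pr:convex}
For every $\lambda\in\cML$, the function $l_\lambda$ is convex on $\cT$.
\end{prop}

\subsection{Log-convex matrices.}

A positive function is \emph{log-convex} if its logarithm is convex. Such functions are
stable under products, square roots and, by H\"older's inequality, sums. They include the
positive constants, $e^a$, $\cosh a$, and $1/\sinh a$ for $a>0$. We call a map
$\cT\to PSL_2(\R)$ \emph{log-convex} if it has a lift to $SL_2(\R)$ in which each entry is
log-convex or identically zero. A product of log-convex maps is log-convex.

Identify $PSL_2(\R)$ with the unit tangent bundle of the upper half-plane, taking as base
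vector the one at $\sqrt{-1}$ which points to the right. Consider the matrices
\[
F(d)=\begin{pmatrix}\cosh\frac d2&\sinh\frac d2\\[2pt] \sinh\frac d2&\cosh\frac d2\end{pmatrix},
\qquad
T(s)=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},
\qquad
R=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Under right multiplication, $F(d)$ moves a vector forward by $d$, the matrix $T(s)$ slides
it by $s$ along the geodesic perpendicular to it, and $R$ reverses it.

\begin{lemma}\label{lm:pants}
Let $2a_1,2a_2,2a_3$ be the boundary lengths of one of the pairs of pants, and let $d$ be
the length of the seam between the first two components. Then $F(d)$ and
$W_\pm=F(d)\,T(\pm2a_2)\,R\,F(d)$ are log-convex.
\end{lemma}

\begin{proof}
The $a_k$ are linear functions on $\cT$. The formula for right-angled hexagons
\cite[Theorem 2.4.1]{Bus} reads
\[
\cosh d=\frac{\cosh a_1\cosh a_2+\cosh a_3}{\sinh a_1\sinh a_2},
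\qquad\text{so that}\qquad
\sinh^2\frac d2=\frac{\cosh(a_1-a_2)+\cosh a_3}{2\sinh a_1\sinh a_2}.
\]
Hence $\sinh\frac d2$ is log-convex, and so is $\cosh\frac d2=(1+\sinh^2\frac d2)^{1/2}$.
Multiplying out gives
\[
W_+=\begin{pmatrix}u&w_+\\ w_-&u\end{pmatrix},\qquad
W_-=-\begin{pmatrix}u&w_-\\ w_+&u\end{pmatrix},
\]
where $u=\sinh d\,\sinh a_2$ and
\[
w_\pm=\cosh d\,\sinh a_2\pm\cosh a_2=\frac{\cosh a_3+e^{\pm a_1}\cosh a_2}{\sinh a_1}.
\]
Thus $w_+$ and $w_-$ are log-convex. Since $\det W_+=1$, so is $u=(1+w_+w_-)^{1/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:convex}.}

By density it is enough to treat a simple closed curve $\gamma$. If $\gamma$ is one of the
$c_j$, its length is linear. Otherwise put $\gamma$ in minimal position with the $c_j$,
which then cut it into essential simple arcs in pairs of pants. Up to a homotopy in which the
endpoints slide on the boundary, such an arc is determined by the boundary components that it
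joins \cite[Proposition 2.2]{FM}. So it can be replaced by
\begin{enumerate}
\item a seam, if these components are distinct;
\item a seam, followed by one turn around the boundary component it reaches, followed by the
same seam backwards, if they coincide.
\end{enumerate}
Therefore $\gamma$ is freely homotopic to a loop in which paths of these two types alternate
with segments running along the $c_j$. Each segment joins a foot on one side of some $c_j$ to
a foot on the other side. Its signed length is thus $s=\pm\tau_j+k\ell_j/2$ with $k\in\Z$,
where the sign and $k$ do not depend on the point of $\cT$.

Carry a unit vector around this loop, pointing forward along the seams and normal to the
$c_j$ along them. A path of type (1) contributes a factor $F(d)$, a path of type (2) a factor
$W_\pm$, and a segment a factor $T(s)$ with $s$ linear. The holonomy of $\gamma$ is conjugate
to the product $M$ of these factors, which is log-convex by Lemma \ref{lm:pants}. Hence, for
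every integer $r\geq1$, the function $|\tr M^r|=2\cosh(r\,l_\gamma/2)$ is log-convex. So
\[
l_\gamma=\lim_{r\to\infty}\frac2r\log|\tr M^r|
\]
is a limit of convex functions. \qed

\section{A lower bound on the displacement of an earthquake}\label{sc:estimate}

\subsection{The main estimate.}

Given $m>0$, consider the compact box $B\subset\cT$ and its center $o$ defined by
\[
B=[1,2m+1]^n\times\{0\},\qquad o=\big((m+1,\dots,m+1),\,0\big).
\]

\begin{prop}\label{pr:main}
Let $\lambda\in\cML$ satisfy $i(\lambda,c_j)<m$ for all $j$. Then, for every $x\in\cT$,
\[
\omega\big(x-o,\;E_l^\lambda(x)-o\big)\;\geq\; l_\lambda(x)-\max_B l_\lambda .
\]
\end{prop}

We will compare the length along the earthquake path with the length at a point of $B$.
A fixed comparison point would leave an area term depending on the whole path. Letting the
point move makes this term cancel.

\subsection{Proof of the main estimate.}\label{ss:proof}

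The hypothesis is open in $\lambda$ and both sides are continuous in $\lambda$, so we may
assume that $\lambda$ is a weighted simple closed curve. For $t\in[0,1]$ write
$x(t)=E_l^{t\lambda}(x)=o+(p(t),q(t))$, and set
\[
y(t)=o+\big(2p(t)-p(0)-p(1),\;0\big).
\]
Applying (\ref{eq:lip}) with $\nu=c_j$ gives
\[
|p_j(t)-p_j(0)|+|p_j(t)-p_j(1)|\leq tm+(1-t)m=m,
\]
so $y(t)\in B$. We have $l_\lambda(x(t))=l_\lambda(x)$ and $x(t)-y(t)=(p(0)+p(1)-p(t),\,q(t))$.
Proposition \ref{pr:convex} and Theorem \ref{tm:wolpert} now give
\begin{align*}
l_\lambda(x)-\max_B l_\lambda
&\leq l_\lambda(x(t))-l_\lambda(y(t))
\;\leq\; d_{x(t)}l_\lambda\big(x(t)-y(t)\big)\\
&=\omega\big(x(t)-y(t),\,\dot x(t)\big)
\;=\;\frac{d}{dt}\Big[\big(p(0)+p(1)-p(t)\big)\cdot q(t)\Big].
\end{align*}
The integral of the last expression over $[0,1]$ is
$p(0)\cdot q(1)-p(1)\cdot q(0)=\omega(x(0)-o,\,x(1)-o)$. \qed

\section{Proofs of the main results}

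\subsection{Proof of Theorem \ref{tm:main}.}

We use Brouwer's theorem in the following form.

\begin{lemma}\label{lm:brouwer}
Let $L:\cT\to[0,\infty)$ be convex and proper, and let $D:\cT\to\R^{2n}$ be continuous.
Suppose that there are $o\in\cT$ and $C\in\R$ with $\omega(x-o,D(x))\geq L(x)-C$ for all
$x\in\cT$. Then $D$ has a zero.
\end{lemma}

\begin{proof}
The set $K=\{L\leq C+1\}$ is compact and convex. It contains $o$, as the hypothesis at $x=o$
shows. Define $V(x)\in\R^{2n}$ by $v\cdot V(x)=\omega(v,D(x))$ for all $v$, and let
$\pi:\R^{2n}\to K$ be the nearest point projection. By Brouwer's theorem the map
$x\mapsto\pi(x-V(x))$ has a fixed point $x\in K$. This means that
\[
(x-y)\cdot V(x)\leq0\qquad\text{for all }y\in K.
\]
Taking $y=o$ gives $L(x)\leq C$, so $x$ is an interior point of $K$. Then $x-y$ can point in
any direction, which forces $V(x)=0$ and hence $D(x)=0$.
\end{proof}

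Let $\lambda$ and $\mu$ fill $S$, and choose $m$ larger than all the numbers
$i(\lambda,c_j)$ and $i(\mu,c_j)$. Apply Proposition \ref{pr:main} to $\mu$ at a point $x$,
and to $\lambda$ at the point $E_r^\lambda(x)$, where $l_\lambda$ has the same value as at $x$:
\begin{align*}
\omega\big(x-o,\;E_l^\mu(x)-o\big)&\geq l_\mu(x)-\max_B l_\mu,\\
\omega\big(E_r^\lambda(x)-o,\;x-o\big)&\geq l_\lambda(x)-\max_B l_\lambda.
\end{align*}
Since $\omega$ is antisymmetric, the sum of these inequalities is (\ref{eq:key}), with
$C=\max_Bl_\lambda+\max_Bl_\mu$. The function $L=l_\lambda+l_\mu$ is convex by Proposition
\ref{pr:convex} and proper by Section \ref{ss:basic}. Lemma \ref{lm:brouwer} provides
$x\in\cT$ with $E_l^\mu(x)=E_r^\lambda(x)$, that is, $E_l^\lambda\circ E_l^\mu(x)=x$. \qed

\subsection{Proof of Theorem \ref{tm:many}.}

Choose $m>\max_j\sum_k i(\lambda_k,c_j)$. Given $x\in\cT$, put $x_0=x$ and
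$x_k=E_l^{\lambda_k}(x_{k-1})$. Suppose first that the $\lambda_k$ are weighted simple closed
curves. Concatenate the $N$ earthquake paths into a path $o+(p(t),q(t))$, $t\in[0,N]$, from
$x_0$ to $x_N$. By (\ref{eq:lip}) each $p_j$ has total variation less than $m$, so
$y(t)=o+(2p(t)-p(0)-p(N),0)$ lies in $B$. The computation of Section \ref{ss:proof}, with
$p(N)$ in place of $p(1)$, applies on each interval $[k-1,k]$. Integrating over $[0,N]$ gives
\[
\omega(x-o,\;x_N-o)\geq\sum_{k=1}^N\Big(l_{\lambda_k}(x_{k-1})-\max_Bl_{\lambda_k}\Big),
\]
and by continuity this holds for arbitrary laminations.

The left-hand side equals $\omega(x-o,x_N-x)$. By (\ref{eq:lip}) again,
$l_{\lambda_k}(x_{k-1})\geq l_{\lambda_k}(x)-\sum_{h<k}i(\lambda_h,\lambda_k)$. So Lemma
\ref{lm:brouwer} applies to $L=\sum_kl_{\lambda_k}$ and $D(x)=x_N-x$, and a zero of $D$ is the
required fixed point. \qed

\end{document}
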